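\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\db}{\overline\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[On the cohomology of the boundary complex]{On the cohomology of the boundary complex of the $k$-Cauchy-Fueter complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on any smooth hypersurface of $\HH^{n+1}$, the boundary complex of the $k$-Cauchy-Fueter complex is homotopy equivalent to a twisted $\db_b$-complex on the twistor lift of the hypersurface. Its local cohomology is governed by a two-sphere of Hermitian forms. The Poincar\'e lemma holds in degree $j$ if they all satisfy Kohn's condition $Y(j)$, and fails if one of them is nondegenerate and violates $Y(j)$. As applications, we prove a Lewy extension theorem for $k$-CF functions, and a Hartogs-Bochner theorem in which no data are required on a compact convex set. We also extend Malgrange's vanishing theorem, known on right-type groups satisfying condition (H), to all pseudoconcave hypersurfaces, and show that it fails whenever one of the forms is definite.
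\end{abstract}

\maketitle

\section{Introduction}

The $k$-Cauchy-Fueter complexes, $k=0,1,\ldots$, resolve the sheaves of $k$-regular functions of several quaternionic variables \cite{Ba,W10}. Each induces a boundary complex on a real hypersurface. After the cases of the two quaternionic Heisenberg groups \cite{W11,SW}, Wang \cite[Theorem 1.1]{W} found the spaces and operators of this complex on a general hypersurface. He deduced the Hartogs-Bochner extension from the boundary of a bounded domain \cite[Theorem 1.2]{W}, and a Malgrange vanishing theorem on certain quadrics, the right-type groups satisfying condition (H) \cite[Theorem 1.3]{W}. In \cite[Subsection 1.5]{W} he raised the problem of deciding the Poincar\'e lemma for the boundary complex by Levi-type forms, and of studying hypoellipticity and unique continuation for its solutions.

In this paper we identify the boundary complex, up to homotopy, with a tangential Cauchy-Riemann complex. This decides the Poincar\'e lemma for every $k$, in every degree and on every smooth hypersurface, apart from a borderline case in which the Levi forms degenerate. It also strengthens both applications in \cite{W}. Throughout, $n\geq1$ and $k\geq0$.

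\subsection{The boundary complex and its Levi forms}
The $k$-Cauchy-Fueter complex on $\HH^{n+1}$ has spaces and operators
\begin{equation}\label{eq:CF}
\mathcal V_j=\begin{cases}\odot^{k-j}\CC^2\otimes\wedge^j\CC^{2n+2},& j\leq k,\\ \odot^{j-k-1}\CC^2\otimes\wedge^{j+1}\CC^{2n+2},& j>k,\end{cases}
\qquad
\mathcal D_j=\begin{cases}\partial_{A'}d^{A'},&j<k,\\ d^{0'}d^{1'},&j=k,\\ s_{A'}d^{A'},&j>k\end{cases}
\end{equation}
(see Subsection \ref{ss:not}). Solutions of $\mathcal D_0F=0$ are called {\it $k$-regular}. Let $U\subset\HH^{n+1}$ be open, and let
\[
M=\{\varrho=0\},\qquad D^\pm=\{\pm\varrho\geq0\},
\]
where $\varrho\in C^\infty(U,\mathbb R)$ and $d\varrho\neq0$ on $M$. The {\it boundary complex}
\begin{equation}\label{eq:bd}
0\longrightarrow\Gamma(M,\mathscr V_0)\xrightarrow{\mathscr D_0}\Gamma(M,\mathscr V_1)\xrightarrow{\mathscr D_1}\Gamma(M,\mathscr V_2)\longrightarrow\cdots
\end{equation}
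is the complex of Cauchy data of \eqref{eq:CF} on $M$. We keep all its nonzero terms, including those beyond degree $2n-1$, which are not displayed in \cite{W}. Solutions of $\mathscr D_0f=0$ are called {\it $k$-CF}. The Cauchy datum of a $\mathcal V_0$-valued function is its restriction to $M$, together with its normal derivative if $k=0$. By an {\it extension} of $f$ we mean a function with Cauchy datum $f$.

Let $H_p\cong\HH^n$ be the largest right $\HH$-subspace of $T_pM$, and let $S^2$ be the sphere of unit imaginary quaternions. Right multiplication by $I\in S^2$ makes $H_p$ a complex space of dimension $2n$. The {\it Levi forms} of $M$ at $p$ are the Hermitian forms
\begin{equation}\label{eq:Levi}
\mathcal L_{p,I}(v):=-\operatorname{Hess}_p\varrho\,(v,v)-\operatorname{Hess}_p\varrho\,(vI,vI),\qquad v\in H_p,\quad I\in S^2.
\end{equation}
They are positive definite if $D^+$ is strongly convex.

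For $X\subset\HH^{n+1}$ put $\wt X:=X\times S^2$. The twistor space $\HH^{n+1}\times S^2$ is a complex manifold of dimension $2n+3$, fibred holomorphically over $S^2=\PP$. Let $L$ be the pull-back of $\mathcal O(-k-2)$.

\begin{thm}\label{thm:main}
(1) The complex \eqref{eq:bd} is homotopy equivalent, by operators acting locally in $M$, to the $L$-valued $\db_b$-complex of $\wt M$ shifted by one degree. In particular, for all open $\Omega\subset M$ and all $j\geq0$,
\[
H^j\big(\Gamma(\Omega,\mathscr V_\bullet)\big)\cong H_b^{0,j+1}(\wt\Omega,L),
\]
and likewise with compact supports.

(2) The Levi form of $\wt M$ at $(p,I)$, for the defining function $-\varrho$, is equivalent to the direct sum of $\mathcal L_{p,I}$ and a form of signature $(1,1)$ on $\CC^2$.
\end{thm}

On open subsets of $\HH^{n+1}$, the corresponding isomorphism is the Penrose transform \cite{Ba,W10,Al}. For $n=0$, $\wt M$ is LeBrun's twistor CR manifold \cite{Le}. A twistor method was used in \cite{W11} to construct the complex on the left quaternionic Heisenberg group.

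\subsection{The Poincar\'e lemma}
Let $\mathcal H^j_p(M)$ be the $j$-th cohomology group of the complex of germs of \eqref{eq:bd} at $p$. The Poincar\'e lemma in degree $j\geq1$ is the assertion that it vanishes. A Hermitian form on $\CC^{2n}$ satisfies $Z(j)$ if it has at least $j+1$ negative or at least $2n+1-j$ positive eigenvalues. It satisfies $Y(j)$ if both it and its negative satisfy $Z(j)$.

\begin{thm}\label{thm:Poincare}
Let $p\in M$ and $j\geq1$.

(1) If $\mathcal L_{p,I}$ satisfies $Y(j)$ for every $I\in S^2$, then $\mathcal H^j_p(M)=0$.

(2) If for some $I$ the form $\mathcal L_{p,I}$ has signature $(j,2n-j)$ or $(2n-j,j)$, then $\dim\mathcal H^j_p(M)=\infty$.

In particular, if all $\mathcal L_{p,I}$ are nondegenerate, they have a common signature $(a,b)$, and the Poincar\'e lemma fails at $p$ in degree $j$ if and only if $j\in\{a,b\}$.
\end{thm}

Both hypotheses are open conditions on the Hessian of $\varrho$ at $p$, and the complement of the first is the closure of the second. We make no claim about the remaining nowhere dense set of Hessians.

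The models for this theorem are the results of Andreotti-Hill \cite{AH} and Andreotti-Fredricks-Nacinovich \cite{AFN} for $\db_b$. For elliptic systems with real analytic boundary and hyperfunction data, there is also the general microlocal theory of Kashiwara-Kawai \cite{KK}. The CR results concern germs at a point, whereas a germ at $p$ corresponds to a germ along the compact curve $\{p\}\times\PP$. So both the vanishing and the nonvanishing have to be proved along this whole curve.

\subsection{The Lewy and Hartogs-Bochner extensions for $k$-CF functions}

\begin{thm}\label{thm:Lewy}
Let $p\in M$.

(1) If every $\mathcal L_{p,I}$ has a positive eigenvalue, then every smooth $k$-CF germ at $p$ has a $k$-regular extension to $D^+$ near $p$, smooth up to $M$.

(2) If every $\mathcal L_{p,I}$ has eigenvalues of both signs, then every such germ has a $k$-regular extension to a neighborhood of $p$ in $\HH^{n+1}$.

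(3) If some $\mathcal L_{p,I}$ is negative definite, the conclusion of (1) is false.
\end{thm}

For $k=1$ and $n=1$, Maggesi-Pertici-Tomassini \cite{MPT} showed that such a germ is the jump of two regular functions. Pertici had proved that the second fundamental form of a domain of regularity cannot be negative definite on a tangent quaternionic line (see \cite[Subsection 1.4]{MPT}). Definiteness on a quaternionic line is more restrictive than the hypothesis of (1), which holds for instance for $\varrho=\re q_{n+1}-x_1^2$.

\begin{thm}\label{thm:HB}
Let $K\subset\HH^{n+1}$ be compact and convex, possibly empty, and let $U=\HH^{n+1}\setminus K$. Suppose that $D^+$ is bounded and $U\setminus D^+$ is connected. Then every smooth $k$-CF function on $M$ has a $k$-regular extension to $D^+$, smooth up to $M$.
\end{thm}

No growth condition is imposed near $K$. The case $K=\emptyset$ is \cite[Theorem 1.2]{W}. Taking for $K$ a large half ball gives the half-space theorem of \cite{MPT} for all $k$ and $n$. The model in complex analysis is Lupacciolu's theorem \cite{Lu}.

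\subsection{Malgrange's vanishing theorem}
We call $M$ {\it pseudoconcave} if $\mathcal L_{p,I}$ has eigenvalues of both signs for all $p$ and $I$. As in \cite{W}, $\widehat{\mathscr V}_\bullet$ denotes the complex dual to \eqref{eq:bd}. Its homology group $H_0$ is the cokernel of the transpose $\widehat{\mathscr D}_0$ of $\mathscr D_0$, acting on smooth sections $\mathscr E$ or on distributions $\mathscr D'$.

\begin{thm}\label{thm:Malgrange}
(1) Let $M$ be pseudoconcave. Then $\mathscr D_0$ is hypoelliptic, a $k$-CF distribution on a connected open subset of $M$ that vanishes near one point vanishes identically, and
\[
H_0\big(\mathscr E(M,\widehat{\mathscr V}_\bullet)\big)=0,\qquad H_0\big(\mathscr D'(M,\widehat{\mathscr V}_\bullet)\big)=0.
\]

(2) If some $\mathcal L_{p,I}$ is definite, then neither group vanishes.
\end{thm}

See \cite{LL} for the CR counterpart. Now let $\mathcal N_{\mathbb S}$ be the quadric with $\varrho=\re q_{n+1}-\phi$, where $\phi=\sum_{a,b\leq4n}\mathbb S_{ab}x_ax_b$. It is a nilpotent group. The terms right-type, stratified and condition (H) are those of \cite{W}, and are recalled in Subsection \ref{ss:groups}.

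\begin{cor}\label{cor:groups}
(1) Every stratified right-type group $\mathcal N_{\mathbb S}$ is pseudoconcave. Hence Malgrange's vanishing theorem holds on each of its open subsets, and its $k$-CF distributions are real analytic.

(2) If $\mathcal N_{\mathbb S}$ satisfies condition (H), its Levi forms are nondegenerate of a constant signature $(a,b)$, and Malgrange's vanishing theorem holds if and only if $ab\neq0$. If it is also right-type, then $a=b=n$, so the Poincar\'e lemma fails in degree $n$ and in no other.
\end{cor}

Condition (H) implies that the group is stratified, so \cite[Theorem 1.3]{W} is a special case of Theorem \ref{thm:Malgrange} (1). The proof in \cite{W} obtains unique continuation from analytic hypoellipticity of the SubLaplacian. Here it comes from Theorem \ref{thm:Lewy}, which requires no group structure, analyticity or nondegeneracy.

The plan of the paper is the following. Section 2 compares a boundary complex with the complex of formal power series along $M$, and lists the results from complex analysis that we use. Theorem \ref{thm:main} is proved in Section 3, and Theorem \ref{thm:Poincare} in Section 4. The extension theorems are proved in Section 5. Section 6 treats Malgrange's vanishing theorem and the groups $\mathcal N_{\mathbb S}$.

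\section{Preliminaries}

\subsection{Notations}\label{ss:not}
Write $q_l=z_l+\mathbf jy_l$, where $z_l=x_{4l-3}+\mathbf ix_{4l-2}$ and $y_l=x_{4l-1}-\mathbf ix_{4l}$, $l=1,\ldots,n+1$. The vector fields of \cite{W} are
\begin{equation}\label{eq:nabla}
\begin{pmatrix}\nabla_{2l-2}^{0'}&\nabla_{2l-2}^{1'}\\ \nabla_{2l-1}^{0'}&\nabla_{2l-1}^{1'}\end{pmatrix}
=2\begin{pmatrix}-\partial_{y_l}&-\partial_{\bar z_l}\\ \partial_{z_l}&-\partial_{\bar y_l}\end{pmatrix}.
\end{equation}
For a basis $\omega^0,\ldots,\omega^{2n+1}$ of $\CC^{2n+2}$, let $d^{A'}=\sum_A\omega^A\wedge\nabla^{A'}_A$. Then $d^{A'}d^{B'}=-d^{B'}d^{A'}$. In \eqref{eq:CF}, symmetric powers are spaces of homogeneous polynomials. The variables are $s^{0'},s^{1'}$ for $j\leq k$ and $s_{0'},s_{1'}$ for $j>k$, and $\partial_{A'}=\partial/\partial s^{A'}$. Repeated primed indices are summed.

The symbol sequence of \eqref{eq:CF} is exact at every nonzero real covector. We recall why. The symbols of $d^{0'},d^{1'}$ are exterior multiplications by two independent vectors $\Omega^{0'},\Omega^{1'}$. Choose a complement $\CC^{2n}$ of their span. The sequence splits into the tensor products of $\wedge^i\CC^{2n}$ with the following exact complexes: a homogeneous part of positive degree of the polynomial de Rham complex of $\CC^2$ if $i<k$; the map $1\mapsto\Omega^{0'}\wedge\Omega^{1'}$ if $i=k$; and the homogeneous part of the Koszul complex of $(s_{0'},s_{1'})$ ending in polynomials of degree $i-k$ if $i>k$. In particular $\mathcal D_0$ has injective symbol, so $k$-regular functions are real analytic.

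Sections over $D^\pm$ are always smooth up to $M$. We write $\mathcal H^j_p(U)$ and $\mathcal H^j_p(D^\pm)$ for the cohomology of germs at $p$ of \eqref{eq:CF} on these sets.

\subsection{The boundary complex and formal power series}
Let $(E_\bullet,P_\bullet)$ be a complex of differential operators on a manifold containing a hypersurface $M=\{\varrho=0\}$. Let $m_j\geq1$ be the order of $P_j$, and $\sigma_j$ its symbol at $d\varrho$. Assume that $\sigma_\bullet$ is exact along $M$.

Let $\mathscr W_j$ be the space of smooth sections of $E_j$ modulo those flat on $M$. After the choice of a collar, Borel's theorem gives $\mathscr W_j=\Gamma(M,E_j)[[\varrho]]$. A section $u$ has {\it zero Cauchy data} if
\begin{equation}\label{eq:zero}
P_j(\mathbf 1_+u)=\mathbf 1_+P_ju
\end{equation}
as distributions, where $\mathbf 1_+$ is the characteristic function of $\{\varrho\geq0\}$. This is the definition in \cite[Subsection 2.3]{W}. It does not depend on the side of $M$, and it holds if $u=O(\varrho^{m_j})$. These sections define a subcomplex $\mathscr K_\bullet\subset\mathscr W_\bullet$, and the boundary complex is $\mathscr W_\bullet/\mathscr K_\bullet$. Denote the quotient map by $\mathbf c$.

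We call a map {\it differential} if each Taylor coefficient of its value is obtained from finitely many Taylor coefficients of its argument by differential operators on $M$. The next lemma is the formal Cauchy-Kowalewski theorem for complexes (cf. \cite{AHLM,AN}), in a form with explicit homotopies.

\begin{lem}\label{lem:formal}
Let $C_j$ be a complement of $\ker\sigma_j$ in $E_j|_M$. Then $\mathscr W_j/\mathscr K_j\cong\Gamma(M,C_j^{\oplus m_j})$, and $\mathbf c$ is differential. There are a differential chain map $\mathbf e:\mathscr W_\bullet/\mathscr K_\bullet\to\mathscr W_\bullet$ and a differential map $\mathbf h:\mathscr W_\bullet\to\mathscr W_{\bullet-1}$ such that
\begin{equation}\label{eq:formal}
\mathbf c\,\mathbf e=1,\qquad 1-\mathbf e\,\mathbf c=P\mathbf h+\mathbf hP.
\end{equation}
\end{lem}

\begin{proof}
Put $\mathscr B_j=\bigoplus_{i<m_j}\varrho^i\Gamma(M,C_j)$ and $\mathscr A_j=\varrho^{m_j}\Gamma(M,C_j)[[\varrho]]$. With $m=m_{j-1}$,
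\[
P_{j-1}(\varrho^{i+m}a)=\frac{(i+m)!}{i!}\,\varrho^i\sigma_{j-1}a+O(\varrho^{i+1}),
\]
and $\sigma_{j-1}:C_{j-1}\to\ker\sigma_j$ is an isomorphism. Solving for one coefficient after another, we write each $u\in\mathscr W_j$ uniquely as
\[
u=b+a+P_{j-1}a',\qquad b\in\mathscr B_j,\quad a\in\mathscr A_j,\quad a'\in\mathscr A_{j-1},
\]
and $b,a,a'$ are given by differential maps of $u$. Both $a$ and $P_{j-1}a'$ lie in $\mathscr K_j$.

Suppose $b=\varrho^ib_i+O(\varrho^{i+1})$ with $i<m_j$ and $b_i\neq0$. Then the most singular term of $P_j(\mathbf 1_+b)$ is $i!\,\sigma_jb_i\,\delta^{(m_j-1-i)}(\varrho)\neq0$, so \eqref{eq:zero} fails. Therefore
\[
\mathscr K_j=\mathscr A_j\oplus P_{j-1}\mathscr A_{j-1},\qquad \mathscr W_j/\mathscr K_j\cong\mathscr B_j.
\]
Set $\mathbf hu=a'$. The chain map $P\mathbf h+\mathbf hP$ takes values in $\mathscr K_j$ and is the identity on both summands of $\mathscr K_j$. So $1-P\mathbf h-\mathbf hP$ factors as $\mathbf e\,\mathbf c$, with $\mathbf c\,\mathbf e=1$.
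\end{proof}

For the complex \eqref{eq:CF} we obtain \eqref{eq:bd} with $\mathscr V_j=C_j^{\oplus m_j}$. This description of the quotient and that of \cite[Theorem 1.1]{W} are related by mutually inverse differential operators, so our statements apply to either. For a Dolbeault complex we obtain the $\db_b$-complex.

\subsection{Results from complex analysis}
Let $Y$ be a complex manifold of dimension $d$ with a holomorphic line bundle $L$. Let $r$ be a smooth real function with $dr\neq0$ on $\{r=0\}$. The Levi form is the complex Hessian of $r$ on the complex tangent space of $\{r=0\}$. Let $m\geq1$.

\smallskip
(A) (Lewy, Andreotti-Hill \cite{AH}) Suppose the Levi form has at least $m$ negative eigenvalues at $x$. Consider germs at $x$ of forms smooth on $\{r\leq0\}$. Then every $\db$-closed function extends holomorphically to a neighborhood of $x$, and every $\db$-closed $(0,i)$-form with $0<i<m$ is $\db$ of such a germ.

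\smallskip
(B) (Andreotti-Grauert \cite{AG}, with Serre duality \cite{Se}) Suppose $Y$ has a smooth exhaustion function whose complex Hessian has everywhere at least $d-m+1$ positive eigenvalues. Then $H^{0,i}(Y,L)=0$ for $i\geq m$, and $H_c^{0,i}(Y,L)=0$ for $i\leq d-m$.

\smallskip
(C) (\cite[Section 3.4]{Ho65}, \cite[Theorem 4.3.1]{FK}; see also \cite{GS} for bundle coefficients) Suppose $Y'=\{r<0\}$ is relatively compact and the Levi form has everywhere at least $d-m$ positive eigenvalues. Then the cohomology $H^{0,m}(\overline{Y'},L)$ of forms smooth up to the boundary is isomorphic to $H^{0,m}(Y',L)$.

\smallskip
(D) (Beals-Greiner \cite{BG}, Ponge \cite[Chapter 3]{Po}) Suppose the Levi form has everywhere at least two eigenvalues of each sign. Then the Kohn Laplacian $\Box_b$ on $L$-valued $(0,1)$-forms on $\{r=0\}$ has a properly supported two-sided parametrix $Q$ in the Heisenberg calculus. In particular, $Q$ and its transpose act continuously on smooth sections and on distributions. (In a local holomorphic frame, the twist by $L$ does not change the Heisenberg principal symbol.)

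\section{The twistor transform of the boundary complex}

\subsection{The twistor space}
Regard $\HH$ as $\CC^2$ by right multiplication by $\CC$. The twistor space is the complex manifold
\[
\{(Q,h)\in\HH^{n+1}\times\HH:\ h\neq0\}/\CC^*,
\]
identified with $\HH^{n+1}\times S^2$ by $q=Qh^{-1}$, $I=h\mathbf ih^{-1}$. On the slice $\HH^{n+1}\times\{I\}$, the complex structure is right multiplication by $I$. An affine map
\begin{equation}\label{eq:affine}
q\longmapsto Aqb^{-1}+c,\qquad A\in{\rm Sp}(n+1),\quad b\in{\rm Sp}(1),\quad c\in\HH^{n+1},
\end{equation}
lifts to the biholomorphism $(Q,h)\mapsto(AQ+cbh,bh)$, which sends $I$ to $bIb^{-1}$. The forms \eqref{eq:Levi} transform accordingly.

Taking $h=1+\mathbf j\zeta$ and $Q_l=\xi_l+\mathbf j\eta_l$, we get holomorphic coordinates $(\xi,\eta,\zeta)$ with
\begin{equation}\label{eq:coord}
\xi_l=z_l-\zeta\bar y_l,\quad \eta_l=y_l+\zeta\bar z_l,\qquad
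z_l=\frac{\xi_l+\zeta\bar\eta_l}{1+|\zeta|^2},\quad y_l=\frac{\eta_l-\zeta\bar\xi_l}{1+|\zeta|^2}.
\end{equation}
By \eqref{eq:nabla}, in the coordinates $(q,\zeta)$ the $(0,1)$-vectors are spanned by the commuting fields $\partial_{\bar\zeta}$ and $\pi_{A'}\nabla_A^{A'}$, where $(\pi_{0'},\pi_{1'})=(\zeta,-1)$. We regard $\pi_{A'}$ as homogeneous coordinates on $\PP$. Then the $L$-valued Dolbeault complex of $\wt X$ is the total complex of
\[
\mathcal C^{a,b}(X)=C^\infty\Big(X,\ \wedge^a\CC^{2n+2}\otimes\mathscr E^{0,b}\big(\PP,\mathcal O(a-k-2)\big)\Big),\qquad b=0,1,
\]
with differential
\[
\db=\db_\zeta+d_\pi,\qquad d_\pi:=\pi_{A'}d^{A'}.
\]
Here $d\bar\zeta$ anticommutes with the $\omega^A$, and $X$ is open in $\HH^{n+1}$ or in $D^\pm$.

\subsection{The Penrose transform as a homotopy equivalence}
We need the Penrose transform at the level of forms, in a version that respects smoothness up to $M$. Hodge theory on $\PP$ gives the inclusion $\iota$ of the harmonic forms, the projection $\Pi$ onto them, and an operator $\mathbf G:\mathcal C^{a,1}\to\mathcal C^{a,0}$, extended by zero to $\mathcal C^{a,0}$. They act in the variable $\zeta$ only, and satisfy
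\[
1-\iota\Pi=\db_\zeta\mathbf G+\mathbf G\db_\zeta,\qquad \Pi\iota=1,\qquad \mathbf G\iota=0,\qquad \Pi\mathbf G=0.
\]

\begin{prop}\label{prop:Penrose}
The harmonic forms of total degree $j+1$ can be identified with $\Gamma(X,\mathcal V_j)$ so that
\[
\Phi=\iota-\mathbf Gd_\pi\iota,\qquad\Psi=\Pi-\Pi d_\pi\mathbf G
\]
satisfy
\begin{equation}\label{eq:Penrose}
\db\Phi=\Phi\mathcal D,\qquad\Psi\db=\mathcal D\Psi,\qquad\Psi\Phi=1,\qquad1-\Phi\Psi=\db\mathbf G+\mathbf G\db.
\end{equation}
There are no harmonic forms of total degree $0$.
\end{prop}

\begin{proof}
We have $d_\pi^2=0$ and $d_\pi\db_\zeta=-\db_\zeta d_\pi$. A product containing $\mathbf G$ twice and no $\db_\zeta$ vanishes, since $\mathbf G$ lowers $b$. Expanding with these rules gives \eqref{eq:Penrose} with $\mathcal D$ replaced by
\[
\mathcal D':=\Pi d_\pi\iota-\Pi d_\pi\mathbf Gd_\pi\iota
\]
(this is the homological perturbation lemma). It remains to identify $\mathcal D'$.

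Harmonic forms occur for $b=1$, $a\leq k$, and for $b=0$, $a\geq k+2$. Identify $H^1(\PP,\mathcal O(-m-2))$ with the polynomials of degree $m$ in $s^{A'}$ by
\[
\alpha\longmapsto\int_{\PP}\frac{(s^{A'}\pi_{A'})^m}{m!}\,\alpha\wedge(\pi_{0'}d\pi_{1'}-\pi_{1'}d\pi_{0'}).
\]
Multiplication by $\pi_{A'}$ becomes $\partial_{A'}$. Identify $H^0(\PP,\mathcal O(m))$ with the polynomials of degree $m$ in $s_{A'}=\pi_{A'}$. We obtain the spaces $\mathcal V_j$, and $\Pi d_\pi\iota$ equals $\pm\mathcal D_j$ for $j\neq k$ and $0$ for $j=k$.

The second term of $\mathcal D'$ maps bidegree $(a,1)$ to $(a+2,0)$, so it vanishes unless $a=k$. Let $\alpha$ be a harmonic generator of $H^1(\PP,\mathcal O(-2))$. Let $g_{A'}$ be the unique section of $\mathcal O(-1)$ with $\db_\zeta g_{A'}=\pi_{A'}\alpha$. Then
\[
d_\pi\mathbf Gd_\pi(u\,\alpha)=\pm\pi_{A'}g_{B'}d^{A'}d^{B'}u=\pm(\pi_{0'}g_{1'}-\pi_{1'}g_{0'})\,d^{0'}d^{1'}u.
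\]
The function in parentheses is holomorphic on $\PP$, hence constant. If it were zero, then $g_{A'}=\pi_{A'}g$ for a smooth section $g$ of $\mathcal O(-2)$, and $\alpha=\db_\zeta g$, which is false. Thus in each degree $\mathcal D'$ is a nonzero constant multiple of $\mathcal D_j$. Rescaling the identifications gives $\mathcal D'=\mathcal D$.
\end{proof}

We record a consequence, which also belongs to the theory of systems with constant coefficients.

\begin{cor}\label{cor:convex}
Let $G=\{\psi<0\}\subset\HH^{n+1}$ be bounded, where $\psi$ is smooth with positive definite Hessian. Then \eqref{eq:CF} is exact on $G$ in degrees $j\geq1$. With compact supports, it is exact on $G$ in degrees $j\leq2n$.
\end{cor}

\begin{proof}
The complex Hessian of the exhaustion $-\log(-\psi)$ of $\wt G$ is positive on the slices $I={\rm const}$, which have dimension $2n+2$. Apply (B) with $m=2$, and Proposition \ref{prop:Penrose}.
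\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) The maps $\Phi,\Psi,\mathbf G$ are differential operators in $q$. So they act on formal power series along $M$ and $\wt M$, where we use the product collar for $\wt M$. Let $\mathbf c,\mathbf e,\mathbf h$ be given by Lemma \ref{lem:formal} for \eqref{eq:CF}, and $\wt{\mathbf c},\wt{\mathbf e},\wt{\mathbf h}$ for the Dolbeault complex. Put
\[
\Phi_b=\wt{\mathbf c}\,\Phi\,\mathbf e,\qquad \Psi_b=\mathbf c\,\Psi\,\wt{\mathbf e},\qquad
T=\mathbf c\,\Psi\,\wt{\mathbf h}\,\Phi\,\mathbf e,\qquad \wt T=\wt{\mathbf c}\,(\mathbf G+\Phi\mathbf h\Psi)\,\wt{\mathbf e}.
\]
By \eqref{eq:formal} and \eqref{eq:Penrose}, $\Phi_b$ and $\Psi_b$ are chain maps, and
\begin{equation}\label{eq:homotopy}
1-\Psi_b\Phi_b=\mathscr DT+T\mathscr D,\qquad 1-\Phi_b\Psi_b=\db_b\wt T+\wt T\db_b.
\end{equation}
These four operators are finite sums of compositions of $\iota,\Pi,\mathbf G$ and differential operators on $M$ or $\wt M$. Hence they and their transposes are continuous on smooth sections, extend to distributions, and do not enlarge the projection of the support to $M$. This proves (1).

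(2) Using \eqref{eq:affine} and rescaling $\varrho$, we may assume that $p=0$, $I=\mathbf i$ and $-\varrho=\phi(q)-\re z_{n+1}$ with $\phi=O(|q|^2)$. By \eqref{eq:coord},
\[
-\varrho=-\re\xi_{n+1}-\re(\zeta\bar\eta_{n+1})+\phi(\xi+\mathbf j\eta)+O(3),
\]
where $O(3)$ denotes terms vanishing to third order. The complex tangent space is $\{\xi_{n+1}=0\}$, with coordinates $v\in H_0$, $\eta_{n+1}$ and $\zeta$. On it the complex Hessian equals
\[
\tfrac14\mathcal L_{0,\mathbf i}(v)+\re\big(\bar\eta_{n+1}\,[\lambda(v)+c\,\eta_{n+1}-\zeta]\big)
\]
for a complex linear form $\lambda$ and a real number $c$. Taking the expression in square brackets as a coordinate in place of $\zeta$ proves (2). \qed

\section{The Poincar\'e lemma for the boundary complex}

In this section $p=0$. The set $\ell:=\{0\}\times\PP$ is a compact complex curve contained in $\wt M$. The lifts $\wt B$ of the balls $B$ centered at $0$ form a basis of its neighborhoods.

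\subsection{Cohomology on one side of the hypersurface}

\begin{prop}\label{prop:side}
(1) If every $\mathcal L_{p,I}$ has at least $m\geq1$ negative eigenvalues, then $\mathcal H^0_p(U)\to\mathcal H^0_p(D^+)$ is onto, and $\mathcal H^j_p(D^+)=0$ for $0<j<m$.

(2) If $1\leq j\leq2n+1$ and every $\mathcal L_{p,I}$ has at least $2n+1-j$ positive eigenvalues, then $\mathcal H^j_p(D^+)=0$.
\end{prop}

\begin{proof}
(1) Let $\mathcal A^i$ and $\mathcal A^i_+$ be the restrictions to $\ell$ of the sheaves of smooth $L$-valued $(0,i)$-forms on $\wt U$ and $\wt D^+$. There is an exact sequence of complexes of fine sheaves
\[
0\longrightarrow\mathcal F^\bullet\longrightarrow\mathcal A^\bullet\longrightarrow\mathcal A^\bullet_+\longrightarrow0.
\]
By Theorem \ref{thm:main} (2), the Levi form of $\wt M$ has at least $m+1$ negative eigenvalues along $\ell$. So by (A) and the Dolbeault lemma, $\mathcal F^\bullet$ is exact in degrees $0,\ldots,m+1$. Let $\mathcal Z^i\subset\mathcal F^i$ be the kernel of $\db$. Then $\mathcal Z^0=0$, and
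\[
0\longrightarrow\mathcal Z^i\longrightarrow\mathcal F^i\longrightarrow\mathcal Z^{i+1}\longrightarrow0
\]
is exact for $i\leq m$. By induction these $\mathcal Z^i$ are acyclic, so $\Gamma(\ell,\mathcal F^\bullet)$ is exact in degrees $\leq m+1$. Hence $H^i(\Gamma(\ell,\mathcal A^\bullet))\to H^i(\Gamma(\ell,\mathcal A_+^\bullet))$ is onto for $i\leq m$.

By Proposition \ref{prop:Penrose}, this says that $\mathcal H^j_p(U)\to\mathcal H^j_p(D^+)$ is onto for $j<m$. For $j>0$ the first group vanishes by Corollary \ref{cor:convex}.

(2) Put $t=2n+3-j$. The Levi form of $\wt M$ has at least $t-1$ positive eigenvalues along $\ell$. Let $\rho=e^{-A\varrho}-1$. Since $\ell$ is compact, we can fix $A$ so large that at each $x\in\ell$ the complex Hessian of $\rho$ is positive definite on a subspace $W_x$ of dimension $t$.

As $\rho$ vanishes on the complex curve $\ell$, its Hessian vanishes on $T_x\ell$. So $W_x\cap T_x\ell=0$. On the other hand,
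\[
|q|^2=\frac{|\xi|^2+|\eta|^2}{1+|\zeta|^2}
\]
has at $x$ a positive semidefinite Hessian with kernel $T_x\ell$. This Hessian is therefore positive definite on $W_x$ too. By continuity and compactness, there is a ball $B$ such that at each point of $\wt B$, the Hessians of $\rho$ and $|q|^2$ are positive definite on a common subspace of dimension $t$.

Let $u$ be a germ on $D^+$ with $\mathcal D_ju=0$. Shrink $B$, of radius $2\epsilon$ say, so that $\overline B\subset U$ and $u$ is defined and closed on $D^+\cap B$. Take a smooth convex function $\theta$ on $\mathbb R$ that vanishes on $(-\infty,\epsilon^2]$ and is positive elsewhere. Set
\[
\psi=\rho+c\,\theta(|q|^2),\qquad D'=\{q\in B:\psi(q)<0\}.
\]
Choose $c>0$ so large that $\psi>0$ on $bB$. By Sard's theorem we may also take $c$ to be a regular value of $-\rho/\theta(|q|^2)$ on $\{|q|>\epsilon\}$. Then $D'\Subset B$ has smooth boundary, $\overline{D'}\subset D^+$, and $\overline{D'}$ agrees with $D^+$ near $0$.

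The Hessian of $\psi$ has at least $t$ positive eigenvalues on $\wt B$. So does that of the exhaustion $-\log(-\psi)$ of $\wt{D'}$, and the Levi form of $b\wt{D'}$ has at least $t-1$ positive eigenvalues. Apply (B) and (C) with $d=2n+3$ and $m=j+1$. We get $\Phi u=\db\beta$ with $\beta$ smooth on the closure of $\wt{D'}$. By \eqref{eq:Penrose}, $u=\mathcal D_{j-1}\Psi\beta$ on $D^+$ near $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Poincare} (1)}
Two smooth germs on $D^+$ and $D^-$ glue to a smooth germ on $U$ exactly when their Taylor series along $M$ agree. By Borel's theorem, every series is the difference of two such series. Together with Lemma \ref{lem:formal}, this gives the Mayer-Vietoris sequence of \cite{AH,AHLM}:
\begin{equation}\label{eq:MV}
\mathcal H^j_p(U)\longrightarrow\mathcal H^j_p(D^+)\oplus\mathcal H^j_p(D^-)\longrightarrow\mathcal H^j_p(M)\longrightarrow\mathcal H^{j+1}_p(U)=0,\qquad j\geq0.
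\end{equation}

We may assume $j\leq2n+1$, because $\mathscr V_j=0$ otherwise. The two alternatives in $Z(j)$ are open conditions, and they exclude each other since $(j+1)+(2n+1-j)>2n$. As $S^2$ is connected, one of them holds for all $\mathcal L_{p,I}$. So $\mathcal H^j_p(D^+)=0$ by Proposition \ref{prop:side}. The same argument for $-\varrho$ gives $\mathcal H^j_p(D^-)=0$. Now use \eqref{eq:MV}. \qed

\subsection{Peak forms and proof of Theorem \ref{thm:Poincare} (2)}\label{ss:peak}
Suppose that $\mathcal L_{p,I}$ is nondegenerate with exactly $j$ negative eigenvalues, where $0\leq j\leq2n$. We use the peak forms of \cite{AFN}. The additional point is that they can be cut off to closed forms on a neighborhood of the whole curve $\ell$.

By Theorem \ref{thm:main} (2), there are new holomorphic coordinates
\[
(z,w)=(z',z'',w)\in\CC^{j+1}\times\CC^{2n+1-j}\times\CC
\]
centered at $x=(p,I)$, in which $\wt M$ is given by $\im w=|z''|^2-|z'|^2+O(3)$. Trivialize $L$ holomorphically near $x$, and put
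\[
\varphi_1=\mathbf iw-2|z'|^2-w^2,\qquad\varphi_2=-\mathbf iw-2|z''|^2-w^2,\qquad N=|z|^2+(\re w)^2.
\]
On $\wt M$, $(z,\re w)$ are coordinates near $x$, and
\begin{equation}\label{eq:phase}
\re\varphi_1=-N+O(3),\qquad\re\varphi_2=-N+O(3),\qquad\varphi_1+\varphi_2=-2N+O(3).
\end{equation}

A nonzero tangent vector of the complex curve $\ell\subset\wt M$ at $x$ satisfies $w=0$ and $|z'|=|z''|$, so its component $z'$ is not zero. Hence $z'$ has an isolated zero on $\ell$ at $x$. We can therefore choose a small disc $\Delta\subset\PP$ around $I$, and then a ball $B$ and $\epsilon>0$, such that $\overline B\times\overline\Delta$ lies in the chart and
\[
\re\varphi_1,\ \re\varphi_2\leq-N/2\quad\text{on }\wt M\cap(\overline B\times\overline\Delta),\qquad |z'|>\epsilon\quad\text{on }\overline B\times b\Delta.
\]
Let $\chi_1(z')$ be a cutoff function supported in $\{|z'|<\epsilon\}$, and let $\chi_2\in C_0^\infty(B\times\Delta)$, both equal to $1$ near the origin. For $\tau\geq1$ define
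\[
\alpha_\tau=\chi_1(z')\,e^{\tau\varphi_1}\,d\bar z',\qquad
\gamma_\tau=\chi_2\,e^{\tau\varphi_2}\,dz\wedge dw\wedge d\bar z'',
\]
where $d\bar z'$ is the product of all $j+1$ differentials $d\bar z'_i$, and similarly for $dz$ and $d\bar z''$.

The coefficient of $\alpha_\tau$ is holomorphic in $(z'',w)$, so $\db\alpha_\tau=0$. Also $\alpha_\tau$ vanishes near $B\times b\Delta$. Extended by zero outside $B\times\Delta$, it is a closed $L$-valued $(0,j+1)$-form on all of $\wt B$. Similarly, $\db\gamma_\tau=0$ where $\chi_2$ is constant, in particular near $x$.

Let $\Omega=M\cap B$, and let $\mathcal Z$ be the Fr\'echet space of $\db_b$-closed $L$-valued $(0,j+1)$-forms on $\wt\Omega$. Put
\[
\Lambda_\tau(\alpha)=\int_{\wt\Omega}\alpha\wedge\gamma_\tau.
\]
The form $d\bar z'\wedge dz\wedge dw\wedge d\bar z''$ restricts to a nonzero form of top degree on $\wt M$ at $x$. Rescaling the coordinates by $\tau^{-1/2}$ and using \eqref{eq:phase} and dominated convergence, we find
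\begin{equation}\label{eq:lower}
\lim_{\tau\to\infty}\tau^{(4n+5)/2}\Lambda_\tau(\alpha_\tau)\neq0.
\end{equation}

\begin{lem}\label{lem:peak}
The forms that are $\db_b$-exact on some neighborhood of $x$ make up a subspace of infinite codimension in $\mathcal Z$.
\end{lem}

\begin{proof}
Such a form can be written as $\alpha=\db_b\beta+\alpha'$ on $\wt\Omega$, with $\alpha'=0$ near $x$. By Stokes' formula, $\Lambda_\tau(\alpha)$ is an integral over a compact set not containing $x$. So it is $O(e^{-c\tau})$ for some $c>0$. Thus $\alpha$ belongs to
\[
\mathcal Z_0=\Big\{\alpha\in\mathcal Z:\ |\alpha|_*:=\sup_{\tau\geq1}e^{\sqrt\tau}|\Lambda_\tau(\alpha)|<\infty\Big\}.
\]
With $|\cdot|_*$ added to the seminorms of $\mathcal Z$, this is a Fr\'echet space.

Suppose that $\mathcal Z_0$ has a finite dimensional complement $\mathcal Z_1$. By the open mapping theorem, $\mathcal Z_0\oplus\mathcal Z_1\to\mathcal Z$ is a topological isomorphism. For each fixed smooth $\alpha$, $\Lambda_\tau(\alpha)$ decreases faster than any power of $\tau$. Indeed, $d(\varphi_2|_{\wt M})\neq0$ at $x$, so we can integrate by parts near $x$ (\cite[Theorem 7.7.1]{Ho}), and the rest is exponentially small. Apply this to a basis of $\mathcal Z_1$. We obtain one continuous seminorm $\|\cdot\|$ on $\mathcal Z$ such that
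\[
|\Lambda_\tau(\alpha)|\leq C_l\,\tau^{-l}\|\alpha\|\qquad\text{for all }\alpha\in\mathcal Z,\ \tau\geq1,\ l\geq1.
\]
But $\|\alpha_\tau\|$ grows at most polynomially in $\tau$. This contradicts \eqref{eq:lower}.
\end{proof}

To prove Theorem \ref{thm:Poincare} (2), change the sign of $\varrho$ if necessary, so that $\mathcal L_{p,I}$ has $j$ negative eigenvalues. By \eqref{eq:homotopy}, an element of the kernel of the map $\mathcal Z\to\mathcal H^j_p(M)$ induced by $\Psi_b$ is exact near $\ell$. By Lemma \ref{lem:peak}, this map has infinite rank. \qed

\section{The Lewy and Hartogs-Bochner extensions for $k$-CF functions}

\begin{proof}[Proof of Theorem \ref{thm:Lewy}]
By \eqref{eq:MV} with $j=0$, a $k$-CF germ can be written as $f=\mathbf cF^+-\mathbf cF^-$, with $F^\pm$ $k$-regular on $D^\pm$ near $p$. In case (1), Proposition \ref{prop:side} (1) for $-\varrho$ shows that $F^-$ extends across $M$. Then $F^+-F^-$ is the required extension. In case (2), $F^+$ extends across $M$ as well.

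For (3), apply Lemma \ref{lem:peak} to $-\varrho$ with $j=0$. It gives a closed $(0,1)$-form $\alpha$ on $\wt\Omega$ that is not exact near $x=(p,I)$. The function $f=\Psi_b\alpha$ is $k$-CF. Suppose that $f=\mathbf cF$ with $F$ $k$-regular on $D^+$ near $p$. By \eqref{eq:formal}, the Taylor series of $F$ is $\mathbf ef$, so $\Phi_bf=\wt{\mathbf c}\,\Phi F$. The Levi form of $\wt D^+$ has $2n+1\geq3$ negative eigenvalues at $x$. By (A), $\Phi F$ is exact on $\wt D^+$ near $x$. Hence $\alpha=\Phi_bf+\db_b\wt T\alpha$ is exact near $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HB}]
As in \cite{W}, we follow Ehrenpreis' method. The new ingredient is the vanishing of compactly supported cohomology in degree $2$.

Let $f$ be $k$-CF, and take $\widehat f\in\Gamma(U,\mathcal V_0)$ with Taylor series $\mathbf ef$. Then $\mathcal D_0\widehat f$ is flat on $M$. So $g=\mathbf 1_+\mathcal D_0\widehat f$ is smooth on $U$, has bounded support, and satisfies $\mathcal D_1g=0$.

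Choose a decreasing sequence of neighborhoods $G_\nu$ of $K$ as in Corollary \ref{cor:convex}, with $\bigcap\overline{G_\nu}=K$. Choose $\theta_\nu\in C_0^\infty(G_\nu)$ equal to $1$ near $K$. (If $K$ is empty, so are the $G_\nu$.) The section $\mathcal D_1((1-\theta_\nu)g)$ is closed and has compact support in $G_\nu$. Since $2\leq2n$, Corollary \ref{cor:convex} shows that it equals $\mathcal D_1v_\nu$ for some $v_\nu\in C_0^\infty(G_\nu,\mathcal V_1)$. The same corollary in degree $1$, on a large ball, gives
\[
(1-\theta_\nu)g-v_\nu=\mathcal D_0u_\nu,\qquad u_\nu\in C_0^\infty(\HH^{n+1},\mathcal V_0).
\]
Thus $\mathcal D_0u_\nu=g$ outside $\overline{G_\nu}$.

For $\mu>\nu$, the difference $u_\mu-u_\nu$ is $k$-regular on the connected set $\HH^{n+1}\setminus\overline{G_\nu}$ and vanishes near infinity. So it vanishes on that set. The $u_\nu$ therefore patch to a smooth solution of $\mathcal D_0u=g$ on $U$ with bounded support. On the connected unbounded set $U\setminus D^+$, $u$ is $k$-regular, and hence zero. So $u$ is flat on $M$, and $\widehat f-u$ is a $k$-regular extension of $f$ to $D^+$.
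\end{proof}

\section{Malgrange's vanishing theorem on pseudoconcave hypersurfaces}

\subsection{A parametrix and unique continuation}

\begin{prop}\label{prop:parametrix}
Let $M$ be pseudoconcave. There are properly supported operators $E$ and $R$ on $M$, where $R$ has a smooth kernel and both $E$ and its transpose are continuous on smooth sections, such that
\begin{equation}\label{eq:parametrix}
f=E\mathscr D_0f+Rf\qquad\text{for all }f\in\mathscr D'(M,\mathscr V_0).
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{thm:main} (2), (D) applies to $\wt M$. Write $\equiv$ for equality modulo properly supported smoothing operators. The operator $S=\db_b\db_b^*$ commutes with $\Box_b$, so
\[
QS\equiv QS\Box_bQ=Q\Box_bSQ\equiv SQ.
\]
Hence $1\equiv\db_b\db_b^*Q+Q\db_b^*\db_b$ on $(0,1)$-forms. We have $\Psi_b\db_b=0$ on functions, because \eqref{eq:bd} has no term of degree $-1$. So \eqref{eq:homotopy} in degree $0$ gives
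\[
1=\Psi_b\Phi_b+T\mathscr D_0\equiv\big(\Psi_bQ\db_b^*\Phi_b+T\big)\mathscr D_0.
\]
Take for $E$ the operator in parentheses. Its mapping properties, and the smoothness of the remainder, follow from (D) and the remarks after \eqref{eq:homotopy}.
\end{proof}

Open subsets of $M$ are again pseudoconcave. Applying \eqref{eq:parametrix} on them shows that $\mathscr D_0$ is hypoelliptic.

Now let $f$ be a $k$-CF distribution on a connected open set $\Omega\subset M$. It is smooth. Let $\Omega_0$ be the interior of its zero set, and let $p\in\Omega\cap\overline{\Omega_0}$. By Theorem \ref{thm:Lewy} (2), $f=\mathbf cF$ near $p$, with $F$ $k$-regular on a ball $B$ around $p$. The Taylor series of $F$ is $\mathbf ef$, so $F$ is flat on $\Omega_0\cap B$. Since $F$ is analytic, $F=0$, and $p\in\Omega_0$. Thus $\Omega_0$ is empty or equals $\Omega$. This proves the first two assertions of Theorem \ref{thm:Malgrange} (1).

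\subsection{End of the proof of Theorem \ref{thm:Malgrange}}
(1) We may assume that $M$ is connected. It is not compact, because at a point farthest from the origin all the forms \eqref{eq:Levi} would be definite. By unique continuation, $\mathscr D_0$ is injective on $\mathscr E'(M,\mathscr V_0)$.

A continuous linear map of Fr\'echet spaces is onto if and only if the preimage of every bounded set under its transpose is bounded \cite[26.1]{MV}. So let $\mathcal B\subset\mathscr E'(M,\mathscr V_0)$ be such that $\mathscr D_0\mathcal B$ is bounded. We must show that $\mathcal B$ is bounded.

The elements of $\mathscr D_0\mathcal B$ are supported in one compact set $K$. The union $K'$ of $K$ and the relatively compact components of $M\setminus K$ is compact. On any other component, $f\in\mathcal B$ is $k$-CF and vanishes on a nonempty open set. Hence $\operatorname{supp}f\subset K'$.

The set $E\mathscr D_0\mathcal B$ is bounded in $\mathscr E'$. So it is bounded in the Sobolev space $W^{-s}_{K''}$ of sections supported in $K''$, for some $s$ and some compact $K''\supset K'$. By \eqref{eq:parametrix}, $\mathcal B\subset W^{-s}_{K''}$. Suppose that $f_\nu\in\mathcal B$ and $\|f_\nu\|_{-s}\to\infty$. Then $g_\nu=f_\nu/\|f_\nu\|_{-s}$ satisfies $\mathscr D_0g_\nu\to0$ in $\mathscr E'$ and $g_\nu-Rg_\nu\to0$ in $W^{-s}_{K''}$. Since $R$ is smoothing, a subsequence of $g_\nu$ converges in $W^{-s}_{K''}$. Its limit $g$ has norm $1$ and satisfies $\mathscr D_0g=0$, contradicting injectivity. Thus $\widehat{\mathscr D}_0$ is onto on smooth sections.

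For a distribution $F$, the transpose of \eqref{eq:parametrix} reads $F=\widehat{\mathscr D}_0\,{}^tEF+{}^tRF$. The last term is smooth, so it is in the range of $\widehat{\mathscr D}_0$. Hence $\widehat{\mathscr D}_0$ is onto on distributions too.

(2) We show that some smooth $F$ is not of the form $\widehat{\mathscr D}_0G$ for any distribution $G$. After changing the sign of $\varrho$ if necessary, we are in the situation of Subsection \ref{ss:peak} with $j=0$. The functions $f_\tau=\Psi_b\alpha_\tau$ are $k$-CF on $\Omega$. Since $\Psi_b$ acts locally in $M$, they are exponentially small with all derivatives on compact subsets of $\Omega\setminus\{p\}$. Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ near the projection of $\wt M\cap\operatorname{supp}\chi_2$. Then $\mathscr D_0(\chi f_\tau)$ is exponentially small with all derivatives.

Suppose that every smooth $F$ equals $\widehat{\mathscr D}_0G$ for some distribution $G$. Then
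\[
e^{\sqrt\tau}\langle F,\chi f_\tau\rangle=e^{\sqrt\tau}\langle G,\mathscr D_0(\chi f_\tau)\rangle
\]
is bounded in $\tau$ for each $F$. By the Banach-Steinhaus theorem, there is a continuous seminorm on smooth sections such that
\[
|\langle F,\chi f_\tau\rangle|\leq e^{-\sqrt\tau}\|F\|.
\]
On the other hand, \eqref{eq:homotopy} gives $\alpha_\tau=\Phi_bf_\tau+\db_b\wt T\alpha_\tau$. By Stokes' formula,
\[
\Lambda_\tau(\alpha_\tau)=\langle{}^t\Phi_b\gamma_\tau,\chi f_\tau\rangle\pm\int_{\wt\Omega}\wt T\alpha_\tau\,\db\gamma_\tau.
\]
The seminorms of ${}^t\Phi_b\gamma_\tau$ and $\wt T\alpha_\tau$ grow at most polynomially, and $\db\gamma_\tau$ is exponentially small on $\wt\Omega$. So both terms decrease faster than any power of $\tau$, which contradicts \eqref{eq:lower}. \qed

\subsection{Rigid quadratic hypersurfaces and right-type groups}\label{ss:groups}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
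On $\mathcal N_{\mathbb S}$, the projection $H_p\to\HH^n$ is a right $\HH$-linear isomorphism. Under it,
\[
\mathcal L_{p,I}(v)=2\phi(v)+2\phi(vI)=:\mathcal L_I(v),
\]
independently of $p$. Let $R_I$ be the matrix of right multiplication by $I=\lambda_1\mathbf i+\lambda_2\mathbf j+\lambda_3\mathbf k$. In the notation of \cite[Subsection 6.1]{W}, $R_I=-\sum\lambda_\beta\mathbb I^\beta$, and the brackets of the group are given by $B^\beta=\mathbb S\mathbb I^\beta+\mathbb I^\beta\mathbb S$. So the matrix of $\mathcal L_I$ is
\[
2(\mathbb S-R_I\mathbb SR_I)=2R_IB_\lambda,\qquad B_\lambda:=\sum_\beta\lambda_\beta B^\beta.
\]
The group is stratified when $B_\lambda\neq0$ for all $\lambda\neq0$, that is, when no $\mathcal L_I$ vanishes. It satisfies condition (H) when all these $B_\lambda$ are invertible, that is, when all $\mathcal L_I$ are nondegenerate.

The group is right-type when $d^{0'}d^{1'}\phi=0$. By the equations in the proof of \cite[Proposition 6.1]{W}, this says that each $4\times4$ block $\mathbb S^{(lm)}$ of $\mathbb S$ is orthogonal, for the trace form, to the matrices $\mathsf L_a$ of all left multiplications by quaternions $a$. Let $J\in S^2$ be orthogonal to $I$. Then $1,I,J,JI$ is an orthonormal basis of $\HH$, and
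\[
\phi(v)+\phi(vI)+\phi(vJ)+\phi(vJI)=\sum_{l,m}\operatorname{tr}\big(\mathbb S^{(lm)}\mathsf L_{v_m\bar v_l}\big)=0.
\]
Thus $\mathcal L_I(vJ)=-\mathcal L_I(v)$, so $\mathcal L_I$ has equally many positive and negative eigenvalues. All the assertions now follow from Theorems \ref{thm:Poincare}, \ref{thm:Lewy} (2) and \ref{thm:Malgrange}.
\end{proof}

\begin{rem}
Let $\phi=ax_1^2+x_2^2+x_3^2+x_4^2$. For every $I$, the eigenvalues of $\mathcal L_I$ are $2(a+1)$, $4$, and $2n-2$ zeros.

(1) For $a=-3$ and $n\geq2$, the group is right-type and stratified, but does not satisfy condition (H). It is covered by Corollary \ref{cor:groups} and not by \cite[Theorem 1.3]{W}.

(2) Let $n=1$. For $a<-1$, Malgrange's theorem holds and the Poincar\'e lemma fails only in degree $1$. For $a>-1$, Malgrange's theorem fails and the Poincar\'e lemma fails only in degree $2$. The form $\mathcal E_0=d^{0'}d^{1'}\phi$ that appears in the operators of \cite[Theorem 1.1]{W} is a constant multiple of $a+3$. So its sign does not detect the transition at $a=-1$.
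\end{rem}

\end{document}
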